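\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{ass}[lemma]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\inpr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of asymptotical roundness]{A short proof of asymptotical
roundness for inverse curvature flows in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a starshaped hypersurface of $\R^{n+1}$, $n\geq 2$, expand with speed
$F^{-p}$, where $p>0$ and $F$ is a curvature function of the class studied by
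Gerhardt. Scheuer proved that the flow approaches a flow of spheres, the
Hausdorff distance being $O(R^{-p/2})$ at radius $R$. We deduce this from the
convergence of the rescaled flow by one energy estimate for the support
function. The argument gives the better bound $O(R^{-p(n+2)/n})$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the asymptotic shape of closed starshaped
hypersurfaces $M_t\subset\R^{n+1}$, $n\geq 2$, which move in the direction of
their outward unit normal $\nu$ according to
\begin{equation}\label{flow}
\dot x=F^{-p}\nu,\qquad 0<p<\infty,
\end{equation}
with a function $F$ of the principal curvatures. By results of Gerhardt
\cite{G90,G14} and Urbas \cite{U90}, the $M_t$ tend to infinity and, after
division by a scale factor $\Theta(t)$, converge smoothly to the unit sphere.

This statement locates $M_t$ only up to an error $o(\Theta)$. In particular it
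cannot tell one center from another. Scheuer \cite[Thm.~1.2]{S16} showed that
there is a distinguished spherical solution whose distance from the
\emph{unrescaled} $M_t$ tends to zero. Our aim is a short proof of his theorem.

The idea is to split the support function of $M_t$ into a constant, a linear
function and a remainder, which describe the radius, the center and the shape.
The speed does not depend on the linear part. Hence the shape decays at the rate
of the spherical harmonics of degree two, while center and radius deviate from
those of a spherical solution only through terms quadratic in the shape.

The hypotheses are those of \cite{S16}, where, as in \cite{G14}, monotonicity is
meant in the strict sense.

\begin{ass}\label{F}
The set $\Gamma\subset\R^n$ is an open, convex, symmetric cone which contains
$\Gamma_+=(0,\infty)^n$, and $\Gamma=\Gamma_+$ if $p>1$. The function
$F\in C^\infty(\Gamma)\cap C^0(\bar\Gamma)$ is symmetric, concave and
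homogeneous of degree one, with
\begin{equation}
F>0,\ \ \frac{\partial F}{\partial\kappa_i}>0\ \text{ in }\Gamma,\qquad
F_{|\partial\Gamma}=0,\qquad F(1,\dots,1)=n.
\end{equation}
\end{ass}

We write $\dist$ for the Hausdorff distance and put
\begin{equation}
\gamma=\frac{p(n+2)}{n}.
\end{equation}

\begin{thm}\label{Main}
Suppose that $n\geq2$, $0<p<\infty$, and that Assumption \ref{F} holds. Let
$x_0\colon M\hookrightarrow M_0\subset\R^{n+1}$ be a smooth embedding of a closed
hypersurface which is a radial graph over $\Sn$ and has principal curvatures in
$\Gamma$.
\begin{enumerate}[(i)]
\item Equation \eqref{flow} with $x(0,\cdot)=x_0$ has a unique smooth solution on
a maximal interval $[0,T^*)$.
\item There are $Q\in\R^{n+1}$ and $R^*>0$ such that the spherical solution
$S_t=S_{R_t}(Q)$ of \eqref{flow} with $R_0=R^*$ exists on $[0,T^*)$ and, with
$M_t=x(t,M)$,
\begin{equation}\label{rate}
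\dist(M_t,S_t)\leq cR_t^{-\gamma}\quad\forall t\in[0,T^*),
\end{equation}
where $c=c(p,M_0,F)$.
\end{enumerate}
\end{thm}

Since $\gamma>p/2$ and $R_t\geq R^*$, the estimate \eqref{rate} contains the
bound $cR_t^{-p/2}$ of \cite{S16}. Part (i) is classical and is quoted here, as
it is there. It is included in the theorem of Gerhardt and Urbas mentioned above,
which we state as Theorem \ref{GU}. That theorem is also the starting point of
\cite{S16}. It is the only result on curvature flows that we assume, and we use
it without any rate of convergence.

We close the introduction with an account of earlier work. Asymptotical roundness
was first obtained by Schn\"urer \cite[Sec.~7]{Sch} for the inverse Gauss
curvature flow in $\R^3$. Following Andrews \cite{A99}, he took the Steiner point
as a moving center, and so do we. The proof of the general case in \cite{S16}
improves the curvature pinching in two stages, using inequalities of Andrews and
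McCoy \cite{AM}. It then applies a stability theorem of Leichtwei\ss\ \cite{L}
for nearly umbilical ovaloids, controls the centers by the reflection method of
Chow and Gulliver \cite{CG}, and finds $R^*$ by separate arguments for $p>1$ and
$p\leq1$. Kr\"oner and Scheuer \cite{KS} use the same proof for pinched initial
data. Our argument needs none of these tools, no evolution equation for the
curvature, and no distinction of cases.

Linearizing at the sphere is a well-known device. For the inverse harmonic mean
curvature flow the support function even satisfies a linear equation. This was
exploited by Smoczyk \cite{Sm}, and by Guilfoyle and Klingenberg \cite{GK}, who
identified the limiting center with the Steiner point for $n=2$. Schn\"urer
derives an expected optimal rate for his flow in the last section of \cite{Sch}.
Closest to \eqref{rate} is a result of Wang, Wei and Zhou
\cite[Thm.~1.3, Sec.~7.3]{WWZ} on shifted flows in hyperbolic space with
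$p\leq1$. They first obtain roundness and the center from pinching estimates, and
then reach every exponent below $\gamma$ by a linearization, for which they
credit Andrews \cite{A99b}. The point of the present paper is that in Euclidean
space, once the Steiner point is subtracted from the support function, the
linearization gives the whole theorem, with no preliminary pinching estimate.

\section{Notation and definitions}

Points of $\Sn$ are denoted by $z$. The round metric is $\sigma$, with connection
$D$ and Laplacian $\Delta$. For a function $f$ on $\Sn$ we write $\bar f$ for its
mean value, $\|f\|$ for its $L^2$-norm and $|f|_k$ for its $C^k$-norm. Constants
$c$ may change from line to line. They depend on $n,p,F,M_0$ and on the number of
derivatives involved, but not on time.

Let $\Hc$ be the space of smooth functions on $\Sn$ which are $L^2$-orthogonal to
the constant and the linear functions. The eigenvalues of $-\Delta$ are
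$l(l+n-1)$, $l\geq0$, and we have just removed the eigenspaces for $l=0,1$. Thus
$\Delta\Hc\subset\Hc$, and the operator $L=\frac pn(\Delta+n)$ satisfies
\begin{equation}\label{gap}
\int_{\Sn}fLf\leq\frac pn\bigl(n-2(n+1)\bigr)\|f\|^2=-\gamma\|f\|^2
\quad\forall f\in\Hc.
\end{equation}
On $\Hc$ the norm $\|\Delta^mf\|$ is equivalent to the $H^{2m}$-norm, so the
Sobolev inequality reads
\begin{equation}\label{sob}
|f|_k\leq c\|\Delta^mf\|\quad\forall f\in\Hc,\qquad\text{if }2m>k+\tfrac n2.
\end{equation}

\subsection*{The support function}

We place the origin at the center of the sphere over which $M_0$ is a graph. For
the following result see \cite[Thm.~1.1, Thm.~1.2]{G14} if $p\neq1$, and
\cite{G90,U90} if $p=1$.

\begin{thm}[Gerhardt, Urbas]\label{GU}
Under the hypotheses of Theorem \ref{Main} there is a unique smooth maximal
solution of \eqref{flow}. Its leaves are graphs $M_t=\{u(t,z)z\colon z\in\Sn\}$,
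and there is a positive function $\Theta(t)$ such that, as $t\to T^*$,
\begin{equation}
\Theta\to\infty\quad\text{and}\quad\tilde u:=u/\Theta\to1\ \text{ in }C^\infty(\Sn).
\end{equation}
\end{thm}

In particular $M_t$ has positive principal curvatures and bounds a convex body
$\hat M_t$ for $t$ in some interval $[t_0,T^*)$. We work on this interval, and
shall increase $t_0$ finitely many times. Let
$s(t,z)=\max_{y\in M_t}\inpr{y}{z}$ be the support function. In the graph
parametrization,
\begin{equation}
\nu=\frac{\tilde uz-D\tilde u}{\sqrt{\tilde u^2+|D\tilde u|^2}},\qquad
\frac{s\circ\nu}{\Theta}=\frac{\tilde u^2}{\sqrt{\tilde u^2+|D\tilde u|^2}}.
\end{equation}
So the Gauss maps, and with them their inverses, tend smoothly to the identity of
$\Sn$, and $s/\Theta\to1$ in $C^\infty(\Sn)$. Orthogonal projection gives a unique
decomposition
\begin{equation}\label{split}
s=\rho+\inpr{q}{z}+\rho w,\qquad
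\rho(t)=\bar s,\quad q(t)\in\R^{n+1},\quad w(t,\cdot)\in\Hc,
\end{equation}
in which $q$ is the Steiner point of $\hat M_t$. We have $\rho/\Theta\to1$ and
$q/\Theta\to0$, and therefore
\begin{equation}\label{small}
\rho\to\infty\quad\text{and}\quad|w|_k\to0\ \ \forall k\geq0,
\qquad\text{as }t\to T^*.
\end{equation}

\subsection*{Curvature functions}

For a positive definite symmetric matrix $B$ with eigenvalues $\beta_i$ let
\begin{equation}
G(B)=n^pF(\beta_1^{-1},\dots,\beta_n^{-1})^{-p}.
\end{equation}
Being a smooth symmetric function of the eigenvalues, $G$ is smooth,
cf.~\cite[Ch.~2.1]{G06}. It is invariant under orthogonal conjugation, so $dG(I)$
is a multiple of the trace. From $G(\mu I)=\mu^p$ we get $dG(I)=\frac pn\tr$.
Hence Taylor's formula gives, for $|W|\leq\frac12$,
\begin{equation}\label{taylor}
G(I+W)=1+\frac pn\tr W+E,\qquad
E=\int_0^1(1-\theta)\,d^2G(I+\theta W)(W,W)\,d\theta.
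\end{equation}
We apply $G$ to symmetric tensors on $\Sn$ by means of local orthonormal frames.

\subsection*{Evolution equations}

A family of concentric spheres solves \eqref{flow} if and only if its radius
satisfies $\dot R=(R/n)^p$, that is, if and only if $\psi(R)-t$ is constant, where
\begin{equation}
\psi(R)=\int_1^R\Bigl(\frac nr\Bigr)^p\,dr.
\end{equation}

\begin{lemma}\label{Ev}
If $t_0$ is close to $T^*$, then $t\mapsto\rho$ is a diffeomorphism of
$[t_0,T^*)$ onto an interval $[\rho_0,\infty)$ with $\rho_0\geq1$. Denoting
derivatives with respect to $\rho$ by a prime, we have
\begin{equation}\label{evw}
\rho w'+\inpr{q'}{z}=Lw-w+N,\qquad|N|_k\leq c|w|_{k+2}^2\quad\forall k\geq0,
\end{equation}
and
\begin{equation}\label{evt}
|(\psi(\rho)-t)'|\leq c\rho^{-p}|w|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
At the point $x\in M_t$ with normal $z$ we have $s=\inpr xz$. Since $z$ is
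orthogonal to the tangent space there, $\partial_ts=F^{-p}$. The principal radii
at $x$ are the eigenvalues of $D^2s+s\sigma$, cf.~\cite[Sec.~2]{U91}. This
expression vanishes on linear functions, so
\begin{equation}\label{radii}
D^2s+s\sigma=\rho(\sigma+W),\qquad W=D^2w+w\sigma.
\end{equation}
By \eqref{small} we may assume $|W|\leq\frac12$, and \eqref{taylor} yields
\begin{equation}\label{evs}
\partial_ts=\Bigl(\frac\rho n\Bigr)^p(1+Lw+E).
\end{equation}
The term $E$ is a quadratic form in $W$ whose coefficients are smooth functions
of $W$. By \eqref{small} these coefficients are bounded in every $C^k$, so the
product rule gives $|E|_k\leq c|w|_{k+2}^2$. Taking mean values in \eqref{evs} we
find
\begin{equation}\label{evrho}
\dot\rho=\Bigl(\frac\rho n\Bigr)^p(1+\bar E).
\end{equation}
We may assume $|\bar E|\leq\frac12$ and $\rho\geq1$, which proves the first claim.
Now divide \eqref{evs} by \eqref{evrho} and use
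$s'=1+\inpr{q'}{z}+w+\rho w'$. This gives the equation in \eqref{evw} with
\begin{equation}
N=\frac{E-\bar E(1+Lw)}{1+\bar E},\qquad\text{while}\qquad
(\psi(\rho)-t)'=\Bigl(\frac n\rho\Bigr)^p\frac{\bar E}{1+\bar E}.
\end{equation}
Both estimates follow from the bound for $E$ and \eqref{small}.
\end{proof}

\section{The pinching estimate}

By \eqref{radii}, the function $w$ controls how far the principal radii are from
being equal. Its decay is the one estimate we need. Put $\lambda=1+\gamma$.

\begin{prop}\label{Decay}
For every $k\geq0$ we have
\begin{equation}
|w|_k\leq c\rho^{-\lambda}\quad\forall t\in[t_0,T^*).
\end{equation}
\end{prop}

\begin{proof}
For integers $m\geq n$ let $y_m=\|\Delta^mw\|^2$. Multiply \eqref{evw} by
$\Delta^{2m}w\in\Hc$ and integrate by parts. The term containing $q'$ drops out,
and \eqref{gap} gives
\begin{equation}
\frac\rho2\,y_m'\leq-\lambda y_m+\|\Delta^mw\|\,\|\Delta^mN\|
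\leq-\lambda y_m+c\sqrt{y_m}\,|w|_{2m+2}^2.
\end{equation}
Since $m\geq n\geq2$ implies $4m>2m+2+\frac n2$, we obtain from \eqref{sob} that
\begin{equation}
|w|_{2m+2}^2\leq c\|\Delta^{2m}w\|^2
=c\int_{\Sn}\Delta^mw\,\Delta^{3m}w\leq c\sqrt{y_m}\sqrt{y_{3m}}.
\end{equation}
Consequently
\begin{equation}\label{ode}
\rho\,y_m'\leq\bigl(-2\lambda+c\sqrt{y_{3m}}\bigr)y_m.
\end{equation}

We use this inequality twice. As $\lambda>1$ and $y_{3m}\to0$ by \eqref{small},
the bracket is eventually less than $-2$. Thus $\rho^2y_m$ is bounded, for every
$m\geq n$. In particular $\sqrt{y_{3m}}\leq c/\rho$, and \eqref{ode} becomes
\begin{equation}
\rho\,y_m'\leq\Bigl(-2\lambda+\frac c\rho\Bigr)y_m,\qquad\text{that is,}\qquad
\bigl(e^{c/\rho}\rho^{2\lambda}y_m\bigr)'\leq0.
\end{equation}
Hence $y_m\leq c\rho^{-2\lambda}$ for every $m\geq n$, and \eqref{sob} completes
the proof.
\end{proof}

\section{Oscillation decay}

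The center and the radius of the limiting spherical flow are now found by
integration.

\begin{lemma}\label{Center}
There is a point $Q\in\R^{n+1}$ with $|q-Q|\leq c\rho^{1-2\lambda}$.
\end{lemma}

\begin{proof}
The functions $w$, $w'$ and $Lw$ belong to $\Hc$. So by \eqref{evw},
$\inpr{q'}{z}$ is the orthogonal projection of $N$ onto the linear functions.
Proposition \ref{Decay} gives $|q'|\leq c|N|_0\leq c\rho^{-2\lambda}$, which we
integrate from $\rho$ to $\infty$.
\end{proof}

\begin{lemma}\label{Radius}
There is a positive solution $R_t$ of $\dot R=(R/n)^p$ on $[0,T^*)$ such that
$|R_t-\rho|\leq c\rho^{1-2\lambda}$ for $t$ close to $T^*$.
\end{lemma}

\begin{proof}
By \eqref{evt} and Proposition \ref{Decay}, $\psi(\rho)-t$ has a finite limit $a$
as $t\to T^*$, and
\begin{equation}\label{a}
|t+a-\psi(\rho)|\leq c\rho^{1-p-2\lambda}.
\end{equation}
We wish to set $R_t=\psi^{-1}(t+a)$, and must check that $t+a$ lies in the range
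of $\psi$. Let $r(t)=\min_{M_t}|x|$, a locally Lipschitz function on $[0,T^*)$.
Where the minimum is attained, $\nu=x/|x|$ and $\kappa_i\leq1/r$, so $F\leq n/r$.
Hence $\dot r\geq(r/n)^p$ almost everywhere, and $\psi(r)-t$ is nondecreasing.
Since $\rho\geq r$, we conclude $a\geq\psi(r(0))$. Therefore
\begin{equation}
\psi(r(0))\leq t+a<T^*+a=\lim_{\rho\to\infty}\psi(\rho)\quad\forall t\in[0,T^*),
\end{equation}
where the last two terms may be infinite. So $R_t$ is defined on $[0,T^*)$, and it
solves the equation.

A change of variables shows $\psi(R)-\psi(\rho)=\rho^{1-p}\psi(R/\rho)$. Thus
\eqref{a} says that $|\psi(R_t/\rho)|\leq c\rho^{-2\lambda}$. As $\psi^{-1}$ is
smooth near $\psi(1)=0$, we obtain $|R_t/\rho-1|\leq c\rho^{-2\lambda}$ for large
$\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Part (i) is contained in Theorem \ref{GU}. For (ii), take $Q$ and $R_t$ from the
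two lemmas and let $R^*=R_0$. By \eqref{split},
\begin{equation}
s-\inpr Qz-R_t=\rho w+\inpr{q-Q}{z}+(\rho-R_t).
\end{equation}
In every $C^k$ the first term on the right is
$O(\rho^{1-\lambda})=O(\rho^{-\gamma})$, and the other two are
$O(\rho^{1-2\lambda})$. Since $R_t/\rho\to1$, we have, after increasing $t_0$,
\begin{equation}\label{Ck}
|s-\inpr Qz-R_t|_k\leq cR_t^{-\gamma}\quad\forall t\in[t_0,T^*).
\end{equation}
Let $\epsilon$ be the right-hand side for $k=0$. We may assume $\epsilon<R_t$.
Inequalities between support functions are inclusions of convex bodies, so
\begin{equation}
\bar B_{R_t-\epsilon}(Q)\subset\hat M_t\subset\bar B_{R_t+\epsilon}(Q).
\end{equation}
Every ray from $Q$ therefore meets $M_t$ and $S_t$ in points at most $\epsilon$
apart, which proves \eqref{rate} for $t\geq t_0$. On $[0,t_0]$ both
$\dist(M_t,S_t)$ and $R_t$ are bounded, so \eqref{rate} holds there with a larger
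constant.
\end{proof}

\section{Concluding remarks}

The curvature pinching, which is the main step in \cite{S16}, is a by-product
here. From \eqref{radii} and Proposition \ref{Decay} we get
$|\rho\kappa_i-1|\leq c\rho^{-\lambda}$ on $[t_0,T^*)$. In terms of the mean
curvature $H$ this gives
\begin{equation}
(\kappa_i-\kappa_j)^2\leq cH^{4+2\gamma},
\end{equation}
whereas \cite[Prop.~3.4]{S16} provides the exponents below $4+2p$.

The concavity of $F$ and its vanishing on $\partial\Gamma$ entered only through
Theorem \ref{GU}. Hence \eqref{rate} and \eqref{Ck} also hold for the pinched
Euclidean flows of \cite{KS}, for which the conclusion of Theorem \ref{GU} is
\cite[Thm.~1.3\,(i),(ii)]{KS}.

Finally, at least for $p=1$ the exponent in Theorem \ref{Main} cannot be raised.
For $F=n^2/\sum_i\kappa_i^{-1}$ on $\Gamma_+$ the flow is the linear equation
$\partial_ts=n^{-2}(\Delta s+ns)$, cf.~\cite{Sm}. If $Y\neq0$ is a sufficiently
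small spherical harmonic of degree two, then
\begin{equation}
s=R+R^{-\gamma}Y,\qquad R=e^{t/n},
\end{equation}
is a strictly convex solution. The support function of any ball is orthogonal to
$Y$, so the distance of $M_t$ from every sphere is at least a fixed positive
multiple of $R^{-\gamma}$.

\end{document}
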